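# Random matrix ensembles from Lax matrices with spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The construction of random matrix ensembles from Lax matrices is extended to particles with spin. This gives a family of non-invariant ensembles with infinitely many parameters, whose joint distribution of eigenvalues is a single determinant. We prove that the local statistics converge, at any temperature, to a determinantal process with an explicit kernel. Every member of the family has level repulsion, exponentially rare large gaps, and a level compressibility strictly between 0 and 1. Real symmetric and quaternion versions have Pfaffian joint distributions.

*Introduction:* At the Anderson transition [1] and in pseudo-integrable billiards [2], energy levels obey neither Poisson nor Wigner–Dyson statistics. Neighbouring levels repel, but large gaps are only exponentially rare and the number variance grows linearly. Matrix models of these intermediate statistics have a preferred basis, in which the elements decay as the inverse distance [3]. They lack the invariance that makes the standard ensembles solvable, and exact results are scarce.

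Bogomolny, Giraud and Schmit [4] overcame this difficulty by taking Lax matrices of integrable systems as random matrices and passing to action-angle variables. They found the joint distribution of eigenvalues for four spinless models [4,5]. In two of them the levels form a solvable gas with finite-range interaction; the trigonometric Calogero–Moser model, for instance, gives hard rods. For the other two, the spacing distributions were approximated by surmises. Later work on random Lax matrices has concentrated on the density of states [6]. A separate solvable model, due to Moshe, Neuberger and Shapiro (MNS), has levels that behave as free fermions at finite temperature [7,8].

In this letter we show that the hard-rod and MNS ensembles belong to one family with infinitely many parameters, and we solve the whole family. Its members are Lax matrices of particles with spin. Their eigenvalues no longer form a complete set of actions, so we replace the canonical transformation of [4] by a group integral. The main results are the joint distribution (7), the limit (9) of all local statistics, and the Pfaffian distributions (20) and (21).

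Kernels of Fermi form, like (9), were obtained by Forrester for translation-invariant determinantal gases with Hermitian kernels [9]. Our kernels are in general not Hermitian, and the integration contour has to move with the density.

*General construction:* Consider $N$ particles with coordinates $q_j\in[0,2\pi)$, momenta $p_j$, and a Hermitian spin matrix $S$ with zero diagonal. The Lax matrix of the spin Calogero–Sutherland model [10] is

$$L_{jk}=p_j\delta_{jk}+(1-\delta_{jk})\frac{S_{jk}}{2i\sin[(q_j-q_k)/2]},\tag{1}$$

and the Hamiltonian is

$$\tfrac12\mathrm{Tr}L^2=\tfrac12\sum_jp_j^2+\sum_{j<k}\frac{|S_{jk}|^2}{4\sin^2[(q_j-q_k)/2]} .\tag{2}$$

To choose the spins, fix $\sigma\ge0$ and a finite or infinite sequence of non-zero real numbers $c_a$ with $\sum c_a^2<\infty$. Put

$$\tilde S=\sigma X+\sum_ac_a(\xi_a\xi_a^\dagger-1),\tag{3}$$

where $X$ is a GUE matrix with $\langle|X_{jk}|^2\rangle=1$ and the $\xi_a$ are independent standard complex Gaussian vectors. Up to adding a multiple of the identity, (3) lists all ergodic unitarily invariant laws on infinite Hermitian matrices [11]. For a Hermitian matrix $M$ with eigenvalues $k_j$, Gaussian integration gives

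$$\langle e^{-i\mathrm{Tr}M\tilde S}\rangle=\prod_j\frac1{E(ik_j)},\qquad E(s)=e^{-\sigma^2s^2/2}\prod_a(1+c_as)e^{-c_as}.\tag{4}$$

The diagonal elements of $\tilde S$ are therefore independent, with density

$$\phi(x)=\frac1{2\pi}\int\frac{e^{ikx}}{E(ik)}\,dk .\tag{5}$$

We assume that $\sigma>0$ or that there are at least two $c_a$. Then $1/E=O(k^{-2})$ on vertical lines and $\phi$ is continuous. The excluded case of a single $c_a$ is the spinless model of [5].

By Schoenberg's theorem [12], $\phi$ is a Pólya frequency function: $\det[\phi(x_i-y_j)]\ge0$ for any two increasing sequences. In particular it is log-concave. Since its mean is zero, $\phi(0)>0$.

Let $\pi$ be the law of $\tilde S$ conditioned to have zero diagonal. Precisely, we weight each $\tilde S_{jj}$ by a centred Gaussian of width $\eta$ and let $\eta\to0$. The limit exists by dominated convergence, after integrating over $X_{jj}$ or, if $\sigma=0$, over $|\xi_1(j)|^2$. Each condition involves one particle only, so under $\pi$ the particles carry independent spins $(\xi_1(j),\xi_2(j),\dots)$.

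The ensemble is defined by the measure

$$\det w(L/N)\;d\mathbf p\,d\mathbf q\,d\pi(S),\tag{6}$$

where $w\ge0$ is continuous, integrable, and tends to zero at infinity. The choice $w(u)=e^{-u^2/2T}$ gives the Gibbs measure of (2), with independent Gaussian momenta.

We claim that for every $N$ the joint distribution of eigenvalues is

$$P(\boldsymbol\lambda)\sim\det\big[\phi(\lambda_i-\lambda_j)\big]_{i,j=1}^N\;\prod_jw(\lambda_j/N).\tag{7}$$

To prove this, let $F$ be a continuous, compactly supported symmetric function of the eigenvalues. It suffices to show that

$$\phi(0)^N\int F(L)\,d\mathbf p\,d\mathbf q\,d\pi=C_N\int F(\boldsymbol\lambda)\det[\phi(\lambda_i-\lambda_j)]\,d\boldsymbol\lambda,\tag{8}$$

with $C_N$ depending only on $N$.

Suppose first that $\sigma>0$. Then $\tilde S$ has a continuous invariant density $P_S$, and $\phi(0)^N\pi$ has density $P_S$ on matrices with zero diagonal. With $Q=\mathrm{diag}(e^{iq_j/2})$ and $U=Q^2$, Eq. (1) reads

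$$S=QLQ^\dagger-Q^\dagger LQ .$$

Hence $P_S(S)=P_S(ULU^\dagger-L)$. This is the moment-map description of the model [13]. At fixed $\mathbf q$,

$$d\mathbf p\,dS=\prod_{j<k}|e^{iq_j}-e^{iq_k}|^2\,dL,$$

where $dL$ is Lebesgue measure on Hermitian matrices. The Jacobian is the Weyl density of $U(N)$. So the left side of (8) is a constant times

$$\int dL\,F(L)\int_{U(N)}dU\,P_S(ULU^\dagger-L).$$

Write $P_S$ as the inverse Fourier transform of (4). After averaging over $U$ and over the eigenvectors of $L$, the matrices $ULU^\dagger$ and $L$ are independent rotations of $\mathrm{diag}(\lambda_j)$. The Harish-Chandra–Itzykson–Zuber formula [14], used once for each, produces

$$\frac{|\det[e^{ik_i\lambda_j}]|^2}{\Delta(\mathbf k)^2\Delta(\boldsymbol\lambda)^2},$$

where $\Delta$ is the Vandermonde determinant. The denominators cancel against the Jacobians of $dM$ and $dL$. By Andréief's identity, what remains is

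$$\int|\det[e^{ik_i\lambda_j}]|^2\prod_j\frac{dk_j}{E(ik_j)}=(2\pi)^NN!\,\det[\phi(\lambda_i-\lambda_j)].$$

This is the spherical-transform calculation developed for sums of random matrices in [15]. It proves (8) for $\sigma>0$.

For $\sigma=0$, apply (8) with $\sigma=\eta$ and let $\eta\to0$. The spin law converges to $\pi$ by its definition, and $\phi$ converges uniformly. The momenta stay bounded on the support of $F$, because $|p_j|\le\|L\|$. Dominated convergence completes the proof.

*Correlation functions:* The limiting statistics are expressed through the kernel

$$K_z(x)=\frac1{2\pi i}\int_{\kappa(z)-i\infty}^{\kappa(z)+i\infty}\frac{z\,e^{sx}}{z+E(s)}\,ds,\qquad \rho(z)=K_z(0),\tag{9}$$

where $z\ge0$ is a fugacity. The line of integration is chosen as follows.

By (4), $|E(\kappa+ik)|$ increases strictly with $|k|$ for each real $\kappa$. For $z\le1$ we take $\kappa(z)=0$. Then $E+z$ has no zero on the line, since $E(0)=1$.

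For $z>1$ we use a root $s(z)$ of $E(s)=z$ in the upper half-plane. The function

$$h(s)=-\frac{E'(s)}{E(s)}=\sigma^2s+\sum_a\frac{c_a^2s}{1+c_as}$$

has positive imaginary part there. Since $h(0)=0$ and $h'(0)>0$, a root leaves the origin into the upper half-plane as $z$ passes 1. It obeys $ds/d\ln z=-1/h(s)$. A holomorphic vector field with positive imaginary part on the upper half-plane is complete in forward time [16], so $s(z)$ exists for all $z>1$.

We take $\kappa(z)=\mathrm{Re}\,s(z)$. On this line $|E|=z$ only at $s(z)$ and its conjugate, where $E=+z$. Again $E+z$ has no zero.

The function $\kappa(z)$ is continuous. By Cauchy's theorem the line may be held fixed when $z$ changes slightly, so $K_z$ is analytic in $z$ near $[0,\infty)$.

We shall prove that

$$0<z\rho'(z)<\rho(z)\qquad\text{for all }z>0.\tag{10}$$

The equation

$$\int\rho(\zeta w(u))\,du=1\tag{11}$$

therefore has at most one solution $\zeta>0$. It has one whenever $w$ is everywhere positive, and in particular at every temperature $T$.

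Our limit theorem is the following. *Let $\zeta$ solve (11), and let $u_1,\dots,u_m$ be distinct. As $N\to\infty$, the point processes $\{\lambda_\alpha-Nu_l\}_\alpha$, $l=1,\dots,m$, converge jointly in distribution to independent processes with correlation functions*

$$\det\big[K_{z_l}(x_i-x_j)\big],\qquad z_l=\zeta w(u_l).\tag{12}$$

The proof occupies the next three sections.

*Grand partition function:* For a continuous integrable weight $W$, define

$$Z(W)=\sum_{n\ge0}\frac1{n!}\int\det[\phi(x_i-x_j)]\prod_{j=1}^nW(x_j)\,dx_j .$$

This is the Fredholm determinant of $1+\Phi W$, where $\Phi$ is convolution with $\phi$.

Let $W\ge0$. Riemann sums approximate $Z(\tau W)$, locally uniformly in $\tau$, by polynomials $\det(1+\tau A)$. All minors of $A$ are non-negative, so its eigenvalues are real and non-negative [17]. A limit of such polynomials has the form

$$Z(\tau W)=e^{\mu_0\tau}\prod_{i\ge1}(1+\mu_i\tau),\qquad \mu_i\ge0.\tag{13}$$

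Thus the number of points in the grand ensemble is a sum of independent Bernoulli variables and a Poisson variable. Moreover $Z(\tau W)\ne0$ off the negative $\tau$ axis.

Whenever $Z(W)\ne0$, Fredholm theory gives a bounded continuous kernel $R$ with $R+\Phi WR=\Phi$. Multiplicativity of the determinant then yields

$$Z(W')=Z(W)\det[1+R(W'-W)],\qquad \frac{d}{dt}\ln Z(W_t)=\int\dot W_t(x)R_t(x,x)\,dx.\tag{14}$$

*Slowly varying weights:* Fix $z_*>0$. Let $W_0$ be continuous and integrable, take values in $[0,z_*]$, tend to zero at infinity, and vary by at most $\delta$ on every unit interval. Put

$$W=\tau W_0,\qquad \kappa_x=\kappa(W_0(x)),\qquad \Theta(x)=\int_0^x\kappa_y\,dy .$$

We show that

$$\tilde R(x,y)\equiv e^{\Theta(y)-\Theta(x)}R(x,y)=\frac1{2\pi}\int\frac{e^{ik(x-y)}\,dk}{E(\kappa_x+ik)+W(x)}+o(1)\tag{15}$$

as $\delta\to0$. The error is uniform in $x$, $y$ and $W_0$, and in $\tau$ in a small complex disc about 1. By compactness the disc can be chosen, depending on $z_*$, so that the denominator stays away from zero.

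The difficulty is that $\kappa_x$ may pass beyond a zero of $E$, where the Laplace transform of $\phi$ diverges. We therefore remove those zeros first. Let $\kappa_*$ bound $|\kappa|$ on $[0,z_*]$, and set

$$D(s)=\prod_{a:\ |c_a|\ge1/(\kappa_*+2)}\frac{1+c_as}{s+\kappa_*+2}.$$

This finite product tends to a constant $d\ne0$ at infinity. In the strip $|\mathrm{Re}\,s|\le\kappa_*+1$, both $D$ and $D/E$ are analytic, and $D/E$ has no zeros.

Consequently $D-d$ and $D/E$ are the Laplace transforms of functions $\gamma$ and $\nu$ bounded by $Ce^{-(\kappa_*+1)|x|}$, with $\nu$ continuous. They satisfy $d\,\phi+\gamma*\phi=\nu$.

Apply the operator $d+\gamma*$ to the equation for $R$, and conjugate by $e^{\Theta}$. This gives $(d+T)\tilde R=\tilde\nu$, where

$$T(x,y)=e^{\Theta(y)-\Theta(x)}[\gamma(x-y)+\nu(x-y)W(y)],\qquad \tilde\nu(x,y)=e^{\Theta(y)-\Theta(x)}\nu(x-y).$$

The kernel $\tilde R$ is bounded for each $W_0$, since $\kappa_x=0$ for large $|x|$.

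Now freeze the coefficients at the point $x$:

$$t_x(v)=e^{-\kappa_xv}[\gamma(v)+\nu(v)W(x)],\qquad \nu_x(v)=e^{-\kappa_xv}\nu(v).$$

The kernels $T$, $\tilde\nu$, $t_x(x-y)$ and $\nu_x(x-y)$ are all bounded by $Ce^{-|x-y|}$. Also $\kappa$ is uniformly continuous on $[0,z_*]$. Hence

$$\sup_x\int|T(x,y)-t_x(x-y)|\,dy\to0,\qquad \sup_{x,y}|\tilde\nu(x,y)-\nu_x(x-y)|\to0 .$$

The convolution operator $d+t_x*$ has symbol

$$\frac{D(s)}{E(s)}\,[E(s)+W(x)],\qquad s=\kappa_x+ik .$$

This symbol never vanishes and tends to $d$ at infinity. By Wiener's lemma the inverse operator is $d^{-1}+b_x*$ with $b_x\in L^1$.

The function $b_x$ depends continuously on the pair $(W_0(x),\tau)$, which ranges over a compact set. So the $b_x$ are bounded in $L^1$ and have uniformly small tails.

Let $B$ be $d^{-1}$ plus the operator with kernel $b_x(x-y)$. In the row $x$ of $B(d+T)$, we may replace $T(x',y)$ by $t_x(x'-y)$. For bounded $|x-x'|$ the error tends to zero with $\delta$, and the remaining $x'$ contribute only the tail of $b_x$. Therefore $B(d+T)=1+\mathcal E$, where the norm of $\mathcal E$ on bounded functions tends to zero.

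It follows that $\tilde R=B\tilde\nu+o(1)$ uniformly. The same replacement gives

$$B\tilde\nu(x,y)=(d^{-1}\nu_x+b_x*\nu_x)(x-y)+o(1).$$

The function on the right has Fourier transform $1/[E(\kappa_x+ik)+W(x)]$. This proves (15).

*Fixed number of levels:* Take $W(x)=\zeta w(x/N)$, for the moment with any $\zeta>0$. Then $\delta\to0$ as $N\to\infty$. Let $n_N(\zeta)=\zeta\,\partial_\zeta\ln Z$ be the mean number of points. Equations (14) and (15) give

$$n_N(\zeta)/N\to\int\rho(\zeta w(u))\,du,\tag{16}$$

uniformly in a complex neighbourhood of each positive $\zeta$. Derivatives therefore converge too.

We can now prove (10). By (13), both $\zeta^2n_N'$ and $n_N-\zeta n_N'$ are non-decreasing in $\zeta$. Let $N\to\infty$, and then let $w$ approach the indicator of $[0,1]$. We find that $z^2\rho'$ and $\rho-z\rho'$ are non-decreasing. Both are positive for small $z>0$, because (9) gives

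$$\rho(z)=z\phi(0)-z^2\int\phi(x)\phi(-x)\,dx+O(z^3).$$

They are therefore positive for all $z>0$.

Next let $f(x)=\sum_lf_l(x-Nu_l)$, with $f_l\ge0$ continuous and compactly supported. By (14),

$$G_N(\zeta)\equiv\frac{Z(We^{-f})}{Z(W)}=\det[1+\tilde R\,W(e^{-f}-1)].$$

Inside the window $l$, (15) shows that $\tilde RW$ converges uniformly to $K_{z_l}(x-y)$, up to a conjugation that does not affect determinants. Between different windows it tends to zero, by the Riemann–Lebesgue lemma. Hadamard's inequality dominates the Fredholm series, so

$$G_N(\zeta)\to\prod_l\det[1+K_{\zeta w(u_l)}(e^{-f_l}-1)],\tag{17}$$

again uniformly in a complex neighbourhood. The limit is positive at real $\zeta$, since Jensen's inequality gives $\ln G_N\ge-\int f(x)W(x)R(x,x)\,dx$.

Let $\mathcal P_0$ and $\mathcal P_f$ be the probabilities of having exactly $N$ points in the grand ensembles with weights $W$ and $We^{-f}$. The average of $e^{-\sum f(\lambda_\alpha)}$ under (7) is exactly

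$$G_N(\zeta)\,\mathcal P_f/\mathcal P_0 .$$

By (10) and (16) we can choose $\zeta=\zeta_N$ so that $n_N=N$. These values converge to the solution of (11), and the variance $v_N=\zeta n_N'$ is of order $N$. Changing $W$ to $We^{-f}$ changes the mean and variance by derivatives of $\ln G_N$, which are bounded.

For a sum of independent Bernoulli variables with variance $v$, each point probability differs from the Gaussian density with the same mean and variance by $O(1/v)$ [18]. A Poisson summand is covered as a limit. Hence $\mathcal P_0$ and $\mathcal P_f$ are both asymptotic to $(2\pi v_N)^{-1/2}$, and their ratio tends to 1.

The Laplace functional of (7) thus converges to (17), which tends to 1 as $f\to0$. This proves (12).

*Intermediate statistics:* The density of levels near $Nu$ is $\rho(z)$, with $z=\zeta w(u)$. Suppose $z>0$. The two-point function is $\rho^2-K_z(x)K_z(-x)$. It vanishes as $x\to0$, so levels repel.

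The level compressibility is $\chi=1-\rho^{-1}\int K_z(x)K_z(-x)\,dx$. The Fermi factor $n=z/(z+E)$ satisfies $z\partial_zn=n-n^2$. Parseval's identity and (10) then give

$$\chi=\frac{z\rho'(z)}{\rho(z)},\qquad 0<\chi<1.\tag{18}$$

The probability $\mathcal G(\ell)$ that an interval of length $\ell$ contains no level satisfies

$$\lim_{\ell\to\infty}\frac{\ln\mathcal G(\ell)}{\ell}=-\Pi(z),\qquad \Pi(z)=\int_0^z\rho(z')\frac{dz'}{z'} .\tag{19}$$

To see this, take a continuous compactly supported function $0\le\theta\le1$. Apply (14) and (15) to

$$W_t(x)=\zeta w(x/N)\big[1-t\,\theta((x-Nu)/\ell)\big],\qquad 0\le t\le1.$$

Let $N\to\infty$ and then $\ell\to\infty$. For the limiting process we obtain

$$\frac1\ell\ln\Big\langle\prod_\alpha[1-\theta(x_\alpha/\ell)]\Big\rangle\to-\int\big[\Pi(z)-\Pi(z-z\theta(v))\big]\,dv .$$

Approximating the indicator of $[0,1]$ by $\theta$ from above and from below gives (19).

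These statistics can also be read from a single large matrix. Average a bounded continuous local statistic over an interval of $u$. The limits at distinct $u$ are independent, so the variance of this average tends to zero. One may therefore freeze the coordinates and spins and keep only the momenta random. The energy-averaged statistics are unchanged, outside a set of frozen values of vanishing probability.

*Gibbons–Hermsen ensemble:* Take $\sigma=0$ and $c_1=\dots=c_r=g/r$, with $g>0$ and $r\ge2$. Under $\pi$ the particles carry independent uniform unit vectors $e_j\in\mathbb C^r$, and $S_{jk}=g\,e_k^\dagger e_j$ for $j\ne k$. Here $E(s)=(1+gs/r)^re^{-gs}$ and $\phi(x)\sim(x+g)_+^{r-1}e^{-rx/g}$. The exponential cancels in the determinant, so

$$P(\boldsymbol\lambda)\sim\det\big[(\lambda_i-\lambda_j+g)_+^{r-1}\big]\prod_jw(\lambda_j/N).$$

By the Schoenberg–Whitney theorem [12], this determinant is non-zero, for distinct ordered levels, exactly when $\lambda_{\alpha+r}-\lambda_\alpha>g$ for all $\alpha$. Thus an interval of length $g$ holds at most $r$ levels.

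The integral (9) can be evaluated. At $z=0$ there are $r$ roots of $E+z$ to the left of the line, all at $s=-r/g$. As $z$ grows, no root crosses the line or arrives from infinity on that side. These roots are $s=-r(1+y_\omega)/g$, where $y_\omega$ is the principal (Lambert) solution of

$$y\,e^{y}=-\omega z^{1/r}/e,\qquad \omega^r=-1 .$$

For $x\ge-g$ the contour can be closed to the left, and

$$K_z(x)=\frac1g\sum_\omega\frac{y_\omega}{1+y_\omega}\,e^{-r(1+y_\omega)x/g}.$$

Therefore

$$\rho=\frac1g\sum_\omega\frac{y_\omega}{1+y_\omega},\qquad \Pi=\frac rg\sum_\omega y_\omega,\qquad \chi=\frac1{rg\rho}\sum_\omega\frac{y_\omega}{(1+y_\omega)^3}.$$

Setting $r=1$ in these formulas returns the hard rods of [5], with $\chi=(1-g\rho)^2$.

*Indefinite and Gaussian spins:* For $\sigma=0$ and $c_1=-c_2=c>0$, we have $E(s)=1-c^2s^2$ and $\phi(x)=e^{-|x|/c}/2c$. The determinant in (7) is proportional to $\prod_\alpha\big(1-e^{-2(\lambda_{\alpha+1}-\lambda_\alpha)/c}\big)$. In the limit,

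$$K_z(x)=\frac{z}{2c\sqrt{1+z}}\,e^{-\sqrt{1+z}\,|x|/c},\qquad \chi=\frac{2+z}{2+2z}.$$

This is Macchi's renewal process [19]. Level repulsion is linear, although the matrices are complex. As $z\to\infty$, the unfolded two-point function tends to $1-e^{-4|x|}$ and $\chi\to1/2$. These are the semi-Poisson statistics proposed for pseudo-integrable billiards [2].

With $\sigma>0$ and no $c_a$, the off-diagonal elements of $S$ are independent Gaussians. For Gaussian $w$ this is the MNS model, written in the eigenbasis of its unitary matrix. Equation (9) then reduces to the known finite-temperature sine kernel [7,8].

*Time-reversal invariant ensembles:* The method also gives exact distributions in the other two Dyson classes. Let $t$ denote transposition for $\beta=1$, with $N$ even. For $\beta=4$ let it denote the quaternion dual on $2N\times2N$ matrices. In (1) take $S=\tilde S-\tilde S^{\,t}$.

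For $\beta=1$ the diagonal of $S$ vanishes automatically, and $L$ is real symmetric. For $\beta=4$ we assume $\sigma>0$, condition the diagonal $2\times2$ blocks of $S$ to vanish, and read (1) blockwise. Then $L$ is self-dual, and each Kramers pair is counted once in (6).

Put $\psi(x)=\int\phi(x+y)\phi(y)\,dy$. For $\lambda_1<\dots<\lambda_N$ the joint distributions are

$$P_{\beta=1}\sim\mathrm{Pf}\Big[\int_0^{\lambda_j-\lambda_i}\psi(x)\,dx\Big]\prod_jw(\lambda_j/N),\tag{20}$$

$$P_{\beta=4}\sim\mathrm{Pf}\left[\begin{pmatrix}\psi'&-\psi''\\ \psi''&-\psi'''\end{pmatrix}(\lambda_i-\lambda_j)\right]\prod_jw(\lambda_j/N).\tag{21}$$

To derive them, take $\sigma>0$ and note that $S=H-H^t$ with $H=QLQ^\dagger$. The Jacobian from $(\mathbf p,S)$ to $L$ is $\prod_{j<k}|e^{iq_j}-e^{iq_k}|^\beta$. This is the radial part of Haar measure in the decomposition $V=O_1QO_2$ of a unitary matrix, with $O_1,O_2$ orthogonal or symplectic [20]. Apart from the factors $w$, the distribution is therefore

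$$|\Delta(\boldsymbol\lambda)|^\beta\int dV\,P_S(H-H^t),\qquad H=V\Lambda V^\dagger,$$

where $\Lambda$ is the diagonal form of $L$ and $P_S$ is now the density of $\tilde S-\tilde S^{\,t}$.

Represent $P_S$ as a Fourier integral over Hermitian matrices $M=-M^t$, with eigenvalues $\pm k_m$. We have $\frac12\mathrm{Tr}M(H-H^t)=\mathrm{Tr}MH$. By (4), the Fourier transform of $P_S$ is $\prod_m|E(ik_m)|^{-2}$, and $|E(ik)|^{-2}$ is the transform of $\psi$.

The radial measure of $M$ is $\Delta(\mathbf k^2)^2$ for $\beta=1$, and $\Delta(\mathbf k^2)^2\prod k_m^2$ for $\beta=4$. The integral over $V$ is given by [14], in confluent form when $\beta=4$. Its denominator is proportional to $\Delta(\boldsymbol\lambda)^\beta\Delta(\mathbf k^2)^2\prod k_m$. We are left with

$$\int\det[\cos k_m\lambda_j,\ \sin k_m\lambda_j]\prod_m\frac{k_m^{\mp1}\,dk_m}{|E(ik_m)|^2}.$$

The upper sign is for $\beta=1$. For $\beta=4$ each row is accompanied by its derivative in $\lambda_j$. De Bruijn's identity turns this integral into (20) or (21), as in the Pandey–Mehta crossover calculation [20]. The case $\beta=1$, $\sigma=0$ follows by letting $\sigma\to0$.

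*Conclusion:* Adding spin to the Lax-matrix construction replaces a short list of solvable ensembles by one ensemble for each continuous centred Pólya frequency function. The joint distribution is a determinant or a Pfaffian at every finite size. In the complex class we obtained all limiting local statistics, the density of states, the compressibility and the large-gap rate. Each of these limits has the characteristic features of intermediate statistics.

Two questions remain open here. We have not taken the large-$N$ limit of the Pfaffian ensembles. Also, our results cover typical frozen coordinates, but not the exactly equally spaced coordinates used for numerical work in [4,5].
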